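# Sequential Multi-hypothesis Testing in Many-armed Bandit Problems: The Optimal Cost for Every Scaling of Arms and Confidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sequential hypothesis testing in a $K$-armed bandit, with delay and switching costs, when the hypotheses concern the histogram of the arm parameters. The classical theory lets the error probability $\alpha$ vanish with $K$ held fixed. We determine the optimal expected cost, with its exact leading constant, when $K\to\infty$ and $\alpha\to0$ at arbitrary relative rates. The cost is $(1+o(1))\,K\,V(\mu,\log(1/\alpha)/K)$, where $\mu$ is the limiting histogram and $V$ is the value of a single-arm stopping problem under an entropic optimal transport constraint. One policy, which does not know $\mu$, attains this cost. Chernoff's max–min constant is recovered when $\log(1/\alpha)/K\to\infty$. Otherwise it can understate the cost by an arbitrarily large factor, and switching costs enter the leading term. The opposite limit gives the exact constant for infinitely many arms.

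## I. Introduction

A decision maker faces $K$ arms with unknown parameters and observes one arm at a time. Each observation and each change of arm has a cost. The task is to answer a question about the parameters with error probability at most $\alpha$. Write $\ell=\log(1/\alpha)$.

Prabhu, Bhashyam, Gopalan and Sundaresan [1] studied this problem for vector exponential families, following Chernoff [2] and Albert [3]. Under a continuous selection assumption they showed that, for fixed $K$, the optimal cost is $(1+o(1))\,\ell/D^*$. Here $D^*$ is a max–min relative entropy, and switching costs do not affect it.

In many applications $K$ is much larger than $\ell$. An audit of $10^5$ items at level $\alpha=10^{-6}$ has $\ell\approx14$. It is known that $\ell/D^*$ can be a poor guide in such regimes [7], [8]. We identify what replaces it, at every ratio $\ell/K$, for questions about the population of arms.

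### A. Remarks on the model assumptions

1. *Observations.* We need only a compact parameter set and a Lipschitz condition on log densities. This covers compact subsets of vector exponential families, as well as infinite-dimensional families.

2. *Hypotheses.* The histograms for which a given answer is wrong may form any nonempty open set. No convexity or continuous selection is assumed. Problems in which a single arm decides the answer, such as exact best arm or odd arm identification, are outside our scope.

3. *Performance.* The error guarantee holds for every configuration. The lower bound averages the cost over relabellings of the arms, as in [7], [9]. The upper bound holds for every labelling.

### B. Results and methodology

*Converse.* The classical bound compares the true configuration with one alternative at a time. We compare it with all relabellings of an alternative at once. The resulting likelihood is a permanent, and van der Waerden's inequality bounds it by an entropic transport cost. We then show that, with exponentially high probability, the data gathered by any adaptive policy resemble those of a single stopping rule applied separately to each arm.

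*Achievability.* The policy estimates the histogram from a negligible pilot sample and solves the single-arm problem for that estimate. It then sweeps through the arms with the resulting rule and compares a transport statistic with a threshold.

### C. Closely related prior works

For fixed $K$, the first-order theory extends from [2], [3] through Garivier and Kaufmann [4] and Degenne and Koolen [5] to Degenne and Serré [6], who treat general dominated models. When $K$ and $\alpha$ vary together, Simchowitz, Jamieson and Recht [7] and Chen et al. [8] showed that further terms are necessary. Aronow, Kallus and Lopatto [9] recently determined the cost of best arm identification up to constant factors.

For infinitely many arms, Lee and Valiant [10] determined, up to constant factors, the cost of estimating the fraction of positive coins. Their lower bound also reduces adaptive policies to single-coin rules, for a pair of simple hypotheses. Wang et al. [11] obtained rates for estimating several functionals of the reservoir. Gong and Sellke [12] obtained sharp asymptotics for selecting a good arm.

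Chen and Wang [13] and Marano and Willett [14] studied tests with one unlabelled observation per sensor and no control. The error exponent in [13] is our quantity $J$ for the rule that takes exactly one sample.

Our tools have well-known sources. Lemma 1(a) is entropic transport duality [15]. Combining matrix scaling with van der Waerden's inequality goes back to Linial, Samorodnitsky and Wigderson [17]. Decoupling arms by Lagrange multipliers is familiar from Whittle [18].

### D. Contributions

To our knowledge, the following results are new.

- We give the exact first-order cost for general hypotheses on the histogram, at every joint scaling of $K$ and $\alpha$, with a strong converse and a single optimal policy (Theorem 9).
- With a positive switching cost, the formula $\ell/D^*$ is asymptotically correct if and only if $\ell/K\to\infty$ (Theorem 12).
- We give the exact constant for testing and estimation with infinitely many arms (Corollary 13).
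- We exhibit a regime in which both limiting formulas are wrong by unbounded factors (Proposition 14).

### E. Organisation of the paper

Section II introduces the transport functional, and Section III the model. Section IV gives the converse and Section V the policy. Section VI treats the two limits and an example. The proofs are in the appendices.

## II. Preliminaries: Transcripts and Evidence

Let $(\Theta,d)$ be a compact metric space with $d\le1$. An arm with parameter $\theta$ produces i.i.d. observations with positive density $f_\theta$ on a standard Borel space.

**Assumption A.** Distinct parameters give distinct laws, and there is a function $B\ge1$ such that
$$|\log f_\theta(x)-\log f_{\theta'}(x)|\le B(x)\,d(\theta,\theta'),\qquad \bar b^2:=\sup_\theta E_\theta B^2<\infty .$$

For an exponential family with $\Theta$ inside the interior of the natural parameter space, one can take $B$ affine in the norm of the sufficient statistic.

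Assumption A gives $\|f_\theta-f_{\theta'}\|_1\le2\bar b\,d(\theta,\theta')$. It also implies that the relative entropy $D(\theta\|\theta')$ is continuous, at most $\bar b$, and positive off the diagonal. Maximising the likelihood of $k$ samples over a slowly refined finite net therefore gives, by Chebyshev's inequality, finite-valued estimators $\hat\theta_k$ with $\sup_\theta E_\theta\, d(\hat\theta_k,\theta)\to0$.

Let $\mathcal P$ be the compact space of probability measures on $\Theta$, with the Wasserstein distance $d_W$. We write $\mathrm{KL}$ for relative entropy on $\mathcal P$, and $N(r)$ for the size of a smallest $r$-net of $\Theta$. The *histogram* of a configuration $\bar\theta\in\Theta^K$ is $\mu_{\bar\theta}=K^{-1}\sum_i\delta_{\theta_i}$.

A *transcript* is a finite, possibly empty, string $\omega=(x_1,\dots,x_{|\omega|})$ of observations from one arm. Put
$$f_\theta(\omega)=\prod_t f_\theta(x_t),\qquad f_\nu(\omega)=\int f_\theta(\omega)\,\nu(d\theta),\qquad b(\omega)=\sum_tB(x_t).$$
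Then $|\log(f_\nu/f_\xi)|\le b$ for all $\nu,\xi\in\mathcal P$. For a law $P$ on transcripts, $Ph$ denotes the mean of $h$. When $Pb<\infty$, define the *evidence* for $\nu$ against $\lambda$ by
$$J(P,\nu,\lambda)=\sup_{\xi\in\mathcal P}\Big\{P\log\frac{f_\nu}{f_\xi}-\mathrm{KL}(\lambda\|\xi)\Big\}.\tag{1}$$

**Lemma 1.**

(a) We have
$$J(P,\nu,\lambda)=\inf\Big\{I(\vartheta;\omega)+E\log\frac{f_\nu(\omega)}{f_\vartheta(\omega)}\Big\},$$
where $I$ is mutual information and the infimum is over couplings of $\omega\sim P$ and $\vartheta\sim\lambda$. If $\lambda$ has finite support, then (1) has a maximiser $\xi$ with the same support, and $\lambda(a)=P[\xi(a)f_a/f_\xi]$ for all $a$.

(b) $J$ is convex in $\lambda$, and $-Pb\le P\log(f_\nu/f_\lambda)\le J(P,\nu,\lambda)\le Pb$.

(c) If $\lambda$ and $\lambda'$ can be coupled within distance $r$, their evidences differ by at most $rPb$. If $(1-r)\lambda\le\lambda'$, then $J(P,\nu,\lambda')\le J(P,\nu,\lambda)+2rPb$.

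Suppose a policy has produced transcripts $\omega_1,\dots,\omega_K$, with empirical law $\hat P$, of which $n$ are nonempty. The likelihood ratio between a uniformly relabelled $\bar\theta$ and parameters drawn i.i.d. from $\nu$ is
$$\Lambda_\nu(\bar\theta)=\frac1{K!}\sum_{s}\prod_{i=1}^K\frac{f_{\theta_{s(i)}}(\omega_i)}{f_\nu(\omega_i)},$$
where $s$ ranges over permutations.

**Lemma 2.** For $r>0$, put $\kappa_r=2rK\hat Pb+N(r)\log(3n+3)$. Then
$$0\le\log\Lambda_\nu(\bar\theta)+KJ(\hat P,\nu,\mu_{\bar\theta})\le\kappa_r .$$

The error term involves only the arms that were visited. This allows one proof to cover the regime $\ell\ll K$ as well.

## III. Problem Model, Specific Examples, and Preview of the Main Result

### A. Problem model

There are $M$ answers and nonempty open sets $W_1,\dots,W_M\subset\mathcal P$. Answer $m$ is *wrong* at $\bar\theta$ if $\mu_{\bar\theta}\in W_m$. Call $\mu$ *decidable* if $\mu\notin\overline{W_m}$ for some $m$.

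A policy samples arms adaptively, possibly with randomisation, stops at a time $\tau$, and declares an answer $\hat m$. It is *admissible*, written $\pi\in\Pi(\alpha)$, if
$$P(\tau<\infty,\ \mu_{\bar\theta}\in W_{\hat m}\mid\bar\theta)\le\alpha\qquad\text{for all }\bar\theta\in\Theta^K .$$

### B. Examples

- *Multi-hypothesis testing.* For disjoint open sets $H_1,\dots,H_M\subset\mathcal P$, take $W_m=\bigcup_{l\ne m}H_l$.
- *Prevalence of anomalies.* For real parameters, decide whether more than a fraction $p$ of the arms exceed a level $u$. Here $H_1=\{\mu(\theta>u)>p\}$ and $H_2=\{\mu(\theta<u)>1-p\}$.
- *Heterogeneity and goodness of fit.* Decide whether the variance of the arm means, or the distance from the histogram to a given family, is above or below a tolerance.
- *Estimation.* To estimate a continuous functional $F$ within $\Delta$, take a grid $(y_m)$ of spacing $\Delta$ covering its range, and $W_m=\{|F-y_m|>\Delta\}$. Every $\mu$ is then decidable.

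### C. Costs

Each switch costs $g\ge0$, so the total cost is $C=\tau+g\cdot(\text{number of switches})$. The optimal cost is
$$C^*(\bar\theta,\alpha)=\inf_{\pi\in\Pi(\alpha)}\frac1{K!}\sum_sE[C\mid\bar\theta\circ s].$$
The cost of a transcript is $c(\omega)=|\omega|+g\mathbf 1\{|\omega|\ge1\}$. Every policy satisfies $K\hat Pc\le C+g$.

### D. The single-arm problem and a preview of the main result

A *rule* $\sigma$ is a randomised stopping time for one arm. It may take no sample at all. Let $P^\sigma_\mu$ be the law of its transcript when the parameter is drawn from $\mu$. We use only rules with $P^\sigma_\mu c<\infty$, and Wald's identity gives $P_\mu^\sigma b\le\bar b\,P_\mu^\sigma c$. Put
$$D_\sigma(\mu\|\xi)=P^\sigma_\mu\log\frac{f_\mu}{f_\xi}\ge0,\qquad \Phi_m(P,\nu)=\inf_{\lambda\in W_m}J(P,\nu,\lambda).$$
Since $\Phi_m(P,\nu)-\Phi_m(P,\mu)=P\log(f_\nu/f_\mu)$, we have
$$\Phi_m(P_\mu^\sigma,\nu)\le\Phi_m(P_\mu^\sigma,\mu)\qquad\text{for all }\nu.\tag{2}$$

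For $\rho>0$, define
$$V_m(\mu,\rho)=\inf\Big\{P_\mu^\sigma c\ :\ \inf_{\lambda\in W_m}\sup_{\xi\in\mathcal P}\big[D_\sigma(\mu\|\xi)-\mathrm{KL}(\lambda\|\xi)\big]\ge\rho\Big\},\qquad V=\min_mV_m.\tag{3}$$
The constraint in (3) is $\Phi_m(P^\sigma_\mu,\mu)\ge\rho$. We shall prove that
$$\boxed{C^*(\bar\theta,\alpha)=(1+o(1))\,K\,V(\mu,\ell/K)}$$
whenever $K\to\infty$, $\alpha\to0$, and $\mu_{\bar\theta}$ converges to a decidable $\mu$.

### E. Regularity of the single-arm problem

Fix $A\ge1$ and $\varepsilon\in(0,1/20]$. Given $\rho\in(0,A]$, call $P$ *light* if $Pb\le3\bar bA\rho$.

**Lemma 3 (Finite reduction).** There exist

- a map $\mu\mapsto\tilde\mu$ on $\mathcal P$ and a number $\rho_0>0$,
- a finite family $\mathcal H$ of bounded functions of transcripts, all vanishing on the empty transcript, and
- for all large $K$, sets $\mathcal A_{m,K}$ of configurations with histograms in $W_m$, of size bounded in $K$,

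such that the following hold for all $m,\mu,\nu$, all $\rho\in(0,A]$, and all light $P,P'$.

(a) $\Phi_m(P,\mu)\le\Phi_m(P,\tilde\mu)+\varepsilon\rho$.

(b) $\min_{\bar\theta\in\mathcal A_{m,K}}J(P,\nu,\mu_{\bar\theta})\le\Phi_m(P,\nu)+\varepsilon\rho$.

(c) If $|Ph-P'h|\le\rho$ for all $h\in\mathcal H$, then $|\Phi_m(P,\tilde\mu)-\Phi_m(P',\tilde\mu)|\le\varepsilon\rho$.

(d) If $\rho\le\rho_0$, then $\Phi_m(P,\nu)\le\inf_{\lambda\in W_m}P\log(f_\nu/f_\lambda)+\varepsilon\rho$.

Write $H=\max\{1,\max_{h\in\mathcal H}\|h\|_\infty\}$, and let $\sigma\wedge k$ be the rule $\sigma$ truncated at $k$ samples.

**Lemma 4 (Transfer).** There are $k\ge1$ and $\eta>0$ with the following property. If $\rho\in(0,A]$, $P=P_\mu^\sigma$ has $Pc\le2A\rho$, and $d_W(\mu,\mu')\le\eta$, then $P'=P_{\mu'}^{\sigma\wedge k}$ satisfies
$$P'c\le Pc+\varepsilon\rho,\qquad|P'h-Ph|\le\rho/2\quad(h\in\mathcal H).$$
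Consequently, if $V_m(\mu,\rho)<2A\rho$, then
$$V_m(\mu',(1-2\varepsilon)\rho)\le V_m(\mu,\rho)+\varepsilon\rho.\tag{4}$$

**Proposition 5.**

(a) $V_m(\mu,\cdot)$ is nondecreasing and subadditive, and $V_m(\mu,\rho)\ge\rho/\bar b$.

(b) If $\mu\in\overline{W_m}$, then $V_m(\mu,\cdot)=\infty$. Otherwise there is a constant $C_0$ such that $V_m(\mu',\rho)\le C_0\rho$ for all $\rho$ and all $\mu'$ near $\mu$. By (a), $V_m(\mu',\cdot)$ is then $C_0$-Lipschitz.

(c) If $\mu$ is decidable, $\mu_n\to\mu$, and $\rho_n$ is bounded, then $V(\mu_n,\rho_n)\le V(\mu,\rho_n)+o(\rho_n)$.

Part (a) implies
$$V(\mu,\rho)\le\lceil\rho/\rho_1\rceil\,V(\mu,\rho_1),\tag{5}$$
so $V(\mu,\rho)/\rho$ converges to its infimum as $\rho\to\infty$.

## IV. The Converse (Lower Bound on the Cost)

The first step removes all adaptivity across arms.

**Lemma 6 (Decoupling).** Let the parameters be i.i.d. from any $\nu$, let the policy be arbitrary, and put $\ell=K\rho$. Outside an event of probability at most $C_1e^{-c_1\ell}$, the following holds. If the policy stops with $\hat Pc\le A\rho$, then some rule $\sigma$ satisfies
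$$P_\nu^\sigma c\le\hat Pc+\varepsilon\rho,\qquad|P_\nu^\sigma h-\hat Ph|\le\rho/2\quad(h\in\mathcal H).$$
The constants $C_1,c_1>0$ depend only on $\mathcal H,A,\varepsilon,g$.

For $\ell\gg K$ we use the classical characteristic time
$$T(\bar\theta)=\min_m\inf\Big\{\sum_iw_i:\ w\ge0,\ \sum_iw_iD(\theta_i\|\theta_i')\ge1\text{ whenever }\mu_{\bar\theta'}\in W_m\Big\}.$$
For disjoint hypotheses, this is $1/D^*$ in the notation of [1]. Its continuum version is
$$T_\infty(\mu)=\min_m\inf\Big\{\int w\,d\mu:\ w\ge0,\ E[w(\vartheta)D(\vartheta\|\vartheta')]\ge1\text{ whenever }\vartheta\sim\mu,\ \mathrm{law}(\vartheta')\in W_m\Big\}.$$

**Lemma 7.**

(a) If $K\to\infty$ and $\mu_{\bar\theta}\to\mu$, then $\lim_{\rho\to\infty}V(\mu,\rho)/\rho\le T_\infty(\mu)\le\liminf T(\bar\theta)$.

(b) If $T(\bar\theta)\ge t>0$ and $\delta\in(0,1)$, every admissible policy satisfies
$$P(\tau\le(1-\delta)t\ell\mid\bar\theta)\le M\Big(e^{-\delta\ell/2}+\frac{16\bar b^2t}{\delta^2\ell}\Big).$$

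**Proposition 8 (Strong converse).** Consider a sequence of problems with $K\to\infty$, $\alpha\to0$, and $\mu_{\bar\theta}\to\mu$, where $\mu$ is decidable. Let $\mathbb P$ be the law of an admissible policy on a uniform relabelling of $\bar\theta$. For every $\delta\in(0,1)$,
$$\mathbb P\big(C\le(1-\delta)KV(\mu,\ell/K)\big)\to0 .$$
If $\mu$ is not decidable, then $\mathbb P(C\le A_0\ell)\to0$ for every constant $A_0$.

## V. A Sweeping Test with a Transport Statistic

### A. Policy

For an integer $j\ge1$, set $A=j$ and $\varepsilon=1/(20j)$. Take $\tilde\mu,\mathcal H,k,\eta$ from Lemmas 3 and 4, and put
$$r=\frac{\varepsilon}{12\bar bA},\quad p=\frac{\varepsilon}{A(k+g)},\quad \ell'=\frac{\ell}{1-8\varepsilon},\quad s=\Big\lceil\frac{\ell'}{AK}\Big\rceil,\quad\rho=\frac{\ell'}{sK}\le A .$$

A *pilot* draws $k_0$ arms uniformly with replacement, samples each $k_0$ times, and returns the histogram $\hat\mu$ of the estimates $\hat\theta_{k_0}$. Choose $k_0$, depending only on $j$, so that $d_W(\hat\mu,\mu_{\bar\theta})\le\eta$ with probability at least $1-p$, for every $K$ and $\bar\theta$.

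---

**Policy $\pi_j$.** For attempts $t=1,2,\dots$, using fresh samples throughout:

1. Run a pilot to obtain $\hat\mu$. Let $\nu$ be its image under $\mu\mapsto\tilde\mu$.
2. If $V(\hat\mu,(1-2\varepsilon)\rho)>(A-1)\rho$, go to the next attempt. Otherwise choose $m$ and $\sigma$ with
$$\Phi_m(P_{\hat\mu}^\sigma,\hat\mu)\ge(1-2\varepsilon)\rho,\qquad P_{\hat\mu}^\sigma c\le V(\hat\mu,(1-2\varepsilon)\rho)+\varepsilon\rho .$$
3. Make $ts$ sweeps. A sweep applies $\sigma\wedge k$ independently to each arm in turn. From its transcripts, compute
$$Z=\big[K\Phi_m(\hat P,\nu)-\kappa_r\big]_+-\log2 .$$
4. If the scores $Z$ of this attempt sum to at least $t(\ell+1)$, stop and declare $m$.

---

As in [1], the numerator of the statistic is an averaged likelihood. Here the denominator is also averaged, over relabellings of the alternative, and Lemma 2 replaces that average by a transport cost.

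### B. Main result

**Theorem 9.** Let Assumption A hold. There is a policy $\pi^*\in\Pi(\alpha)$, defined for every $K$ and $\alpha$ and independent of $\mu$, with the following property. Along any sequence with $K\to\infty$, $\alpha\to0$, and $\mu_{\bar\theta}\to\mu$, where $\mu$ is decidable,
$$\lim\frac{C^*(\bar\theta,\alpha)}{KV(\mu,\ell/K)}=\lim\frac{E[C(\pi^*)\mid\bar\theta]}{KV(\mu,\ell/K)}=1 .$$

*Proof.* We use two propositions, proved in Appendix D.

**Proposition 10 (Admissibility).** For all $j,K,\alpha$, the policy $\pi_j$ gives a wrong answer with probability at most $\alpha/(e-1)$.

**Proposition 11 (Achievability).** There is a number $n_j$ such that, whenever $\min(K,\ell)\ge n_j$ and $V(\mu_{\bar\theta},\rho)\le(j-2)\rho$, the policy $\pi_j$ stops almost surely and
$$E[C(\pi_j)\mid\bar\theta]\le\ell'\big(V(\mu_{\bar\theta},\rho)/\rho+11\varepsilon\big).$$

Let $\pi^*$ be $\pi_j$ for the largest $j$ with $\max(j,n_j)\le\min(K,\ell)$, and let it be $\pi_1$ if there is no such $j$. Along the sequence, $j\to\infty$. By Proposition 5(b), the hypothesis of Proposition 11 eventually holds. Passing to subsequences, it suffices to treat two cases.

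If $\ell/K$ is bounded, then eventually $s=1$ and $\rho=(1+o(1))\ell/K$. Proposition 5 gives $E[C]\le KV(\mu,\ell/K)+o(\ell)$.

If $\ell/K\to\infty$, then $\rho\to\infty$. By (5) and Proposition 5(c), $\limsup V(\mu_{\bar\theta},\rho)/\rho\le V(\mu,\rho_1)/\rho_1$ for every $\rho_1$. Taking the infimum over $\rho_1$ gives the same bound on $E[C]$.

Finally, $KV(\mu,\ell/K)\ge\ell/\bar b$, and Proposition 8 supplies the matching lower bound. ∎

When $\ell=O(K)$, with probability tending to one the policy visits each arm at most once after the pilot. The theorem is asymptotic, and we make no claim that $n_j$ is of practical size.

In [1], failure to stop also counts as an error. If an almost surely terminating policy of level $\alpha/3$ exists, insert one of its steps between consecutive attempts. The combined policy terminates, remains admissible, and has the same asymptotic cost.

## VI. The Two Limits and an Example

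Define
$$T_0(\mu)=\min_m\inf_\sigma\frac{P_\mu^\sigma c}{\inf_{\lambda\in W_m}D_\sigma(\mu\|\lambda)},$$
where a zero denominator makes the ratio infinite.

**Theorem 12.** Let $\mu$ be decidable, and consider a sequence as in Theorem 9.

(a) We have $T_\infty(\mu)\le V(\mu,\rho)/\rho\le T_0(\mu)$. The ratio tends to $T_0(\mu)$ as $\rho\to0$ and to $T_\infty(\mu)$ as $\rho\to\infty$.

(b) $T(\bar\theta)\to T_\infty(\mu)$.

(c) If $g>0$, then $C^*(\bar\theta,\alpha)=(1+o(1))\,\ell\,T(\bar\theta)$ if and only if $\ell/K\to\infty$.

In the *reservoir model*, the decision maker may request new arms without limit, and their parameters are i.i.d. from an unknown $\mu$. Answer $m$ is wrong if $\mu\in W_m$.

**Corollary 13.** In the reservoir model, the optimal expected cost at a decidable $\mu$ is $(1+o(1))\,T_0(\mu)\,\ell$ as $\alpha\to0$. One policy attains it at every decidable $\mu$.

For an example, let $\Theta=\{0,1\}$ and fix $\beta\in(0,1/2)$. An arm reports its type and errs with probability $\beta$. Put $D=(1-2\beta)\log\frac{1-\beta}{\beta}$. We must decide whether the fraction of type-1 arms is above or below $1/2-\Delta$, and the true $\mu$ is uniform.

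**Proposition 14.** In this problem,
$$T_\infty=\frac1{2\Delta D},\qquad T_0\ge\frac{2(1+g)}{-\log(1-4\Delta^2)}.$$
If $\Delta\to0$ with $\rho\le\Delta$ and $\rho/\Delta^2\to\infty$, then
$$V(\mu,\rho)=(1+o(1))\,\frac{\log(\rho/\Delta^2)}{D}.$$

Thus for $\ell\ll K$ the classical formula is too small by a factor of order at least $1/\Delta$. At $\ell=\Delta K$, the classical formula predicts a cost of $K/(2D)$, and the reservoir formula predicts at least order $K/\Delta$. The true cost, for small $\Delta$, is about $K\log(1/\Delta)/D$.

## Appendix A. Proofs of Lemmas 1 and 2

### Proof of Lemma 1

Write $J'$ for the infimum in (a). Let $q(\cdot|\omega)$ be the conditional law of $\vartheta$ under a coupling. The Gibbs variational inequality gives
$$-\log f_\xi(\omega)\le\mathrm{KL}(q(\cdot|\omega)\|\xi)-\int\log f_\theta(\omega)\,q(d\theta|\omega).$$
The mean of the first term on the right is $I(\vartheta;\omega)+\mathrm{KL}(\lambda\|\xi)$. Hence $J\le J'$.

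Suppose $\lambda$ has finite support, and restrict $\xi$ to that support. The objective in (1) tends to $-\infty$ at the boundary of the simplex, so it has an interior maximiser. The objective is unchanged by rescaling $\xi$, so its derivatives in each $\log\xi(a)$ vanish there. This is the stated identity for $\lambda(a)$. The choice $q(a|\omega)=\xi(a)f_a(\omega)/f_\xi(\omega)$ is therefore a valid coupling, and it gives equality in the Gibbs inequality. Hence $J=J'$.

If $\lambda$ and $\lambda'$ can be coupled within distance $r$, generate one variable from the other independently of $\omega$. Data processing and Assumption A give $|J'(\lambda)-J'(\lambda')|\le rPb$.

For general $\lambda$, let $\lambda'$ be its image under rounding to an $r$-net, and let $\xi'$ be the maximiser for $\lambda'$. Put $\xi=\sum_a\xi'(a)\,\lambda(\cdot\mid\text{cell of }a)$. Then $\mathrm{KL}(\lambda\|\xi)=\mathrm{KL}(\lambda'\|\xi')$ and $f_\xi\le e^{rb}f_{\xi'}$. Thus
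$$J(\lambda)\ge J(\lambda')-rPb\ge J'(\lambda)-2rPb .$$
Letting $r\to0$ proves (a) and the first part of (c).

Mutual information is convex in $q$, which gives convexity in $\lambda$. The bounds in (b) follow by taking $\xi=\lambda$ in (1) and the independent coupling in (a). For the rest of (c), write $\lambda'=(1-r)\lambda+r\lambda''$ and apply (b). ∎

### Proof of Lemma 2

*Lower bound.* Let $\lambda=\mu_{\bar\theta}$, and let $\xi$ be the maximiser for $J(\hat P,\nu,\lambda)$. By Lemma 1(a), the matrix
$$q_{ij}=\frac{\xi(\theta_j)\,f_{\theta_j}(\omega_i)}{K\lambda(\theta_j)\,f_\xi(\omega_i)}$$
is doubly stochastic. The Egorychev–Falikman theorem [16], formerly van der Waerden's conjecture, states that such a matrix has permanent at least $K!/K^K$. Removing the row and column factors gives
$$\Lambda_\nu(\bar\theta)\ge e^{K\,\mathrm{KL}(\lambda\|\xi)}\prod_i\frac{f_\xi(\omega_i)}{f_\nu(\omega_i)}=e^{-KJ}.$$

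*Upper bound.* Rounding $\bar\theta$ to an $r$-net changes each of $\log\Lambda_\nu$ and $KJ$ by at most $rK\hat Pb$. We may therefore assume that $\bar\theta$ takes at most $N(r)$ values $a$, with multiplicities $k_a$. Let $\lambda$ and $\xi$ be as above.

Put $u(k)=e^{-k}k^k/k!$, the probability that a Poisson variable of mean $k$ equals $k$. The function $u$ is nonincreasing, and $u(k)\ge u(j)u(k-j)$ by convolution. Also $1/u(j)\le3n+3$ for $j\le n$.

Under uniform relabelling, a prescribed assignment of values to the $n$ visited arms, with counts $j_a\le k_a$, has probability $\binom{K-n}{(k_a-j_a)}\big/\binom{K}{(k_a)}$. A multinomial probability is largest at the empirical frequencies, so
$$\binom{K-n}{(k_a-j_a)}\prod_a\xi(a)^{k_a-j_a}\le\frac{\prod_au(k_a-j_a)}{u(K-n)},\qquad\binom K{(k_a)}\prod_a\lambda(a)^{k_a}=\frac{\prod_au(k_a)}{u(K)} .$$
The probability of the assignment is therefore at most
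$$(3n+3)^{N(r)}\,e^{K\,\mathrm{KL}(\lambda\|\xi)}\prod_a\xi(a)^{j_a}.$$
Multiplying by the likelihood and summing over assignments gives $\Lambda_\nu\le(3n+3)^{N(r)}e^{-KJ}$. ∎

## Appendix B. Regularity of the Single-arm Problem

### Proof of Lemma 3

Put $r=\varepsilon/(60\bar bA)$, so that $rPb\le\varepsilon\rho/20$ for light $P$. Let $S$ be a finite set whose open $r$-balls cover $\Theta$, and let $U$ be uniform on $S$. Take the partition of unity $\psi_a\propto(r-d(\cdot,a))_+$, and define $R\lambda(a)=\int\psi_a\,d\lambda$. The map $R$ is continuous, and $\lambda$ and $R\lambda$ can be coupled within distance $r$. Since $b\ge1$ on nonempty transcripts,
$$(1-r)R\lambda\le\xi\quad\Longrightarrow\quad f_\lambda\le e^{3rb}f_\xi.\tag{6}$$

Fix $m$. Because $W_m$ is open, mixing in a little of $U$ shows that the measures $\lambda'\in W_m$ with $R\lambda'>0$ on $S$ are dense in $\overline{W_m}$. So each $\lambda\in\overline{W_m}$ has such a $\lambda'$ with $(1-r)R\lambda<R\lambda'$ in every coordinate. This condition is open in $\lambda$. By compactness, finitely many $\lambda_j\in W_m$ with $R\lambda_j>0$ serve for all $\lambda\in\overline{W_m}$.

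Put $\Phi^\circ(P,\nu)=\min_jJ(P,\nu,R\lambda_j)$. Lemma 1(c) gives
$$\Phi_m-rPb\le\Phi^\circ\le\Phi_m+3rPb.\tag{7}$$
Letting $r\to0$ in (7) also shows that $\Phi_m(\hat P,\nu)$ is a measurable function of the data.

(a) Take $\tilde\mu=(1-r)R\mu+rU$ and use (6).

(b) For each $j$, choose configurations whose histograms converge to $\lambda_j$. For large $K$, these histograms lie in $W_m$, and their images under $R$ dominate $(1-r)R\lambda_j$. By Lemma 1(c) and (7), the smallest of their evidences is at most $\Phi_m+6rPb$.

(c) Let $\xi$ be the maximiser for $J(P,\nu,R\lambda_j)$. Comparing it with the choice $R\lambda_j$ in (1) gives
$$\mathrm{KL}(R\lambda_j\|\xi)\le Pb\le3\bar bA\rho\le3\bar bA^2.\tag{8}$$
Hence $\xi$ lies in the set $\Xi$ of laws on $S$ whose masses are all at least some fixed $\gamma>0$. Take $\gamma\le r/|S|$, valid for all $m$ and $j$, so that $\tilde\mu\in\Xi$ too.

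For $\xi\in\Xi$, the function $h_\xi=\log(f_U/f_\xi)$ is bounded by $\log(1/\gamma)$ and vanishes on the empty transcript. Choose a finite $\Xi_0\subset\Xi$ such that each $\xi\in\Xi$ has some $\xi_0\in\Xi_0$ with $\max_a|\log\xi(a)-\log\xi_0(a)|\le r$. Then $|h_\xi-h_{\xi_0}|\le rb$. Set $\mathcal H=\{4h_{\xi_0}/\varepsilon:\xi_0\in\Xi_0\}$.

The hypothesis of (c) gives $|Ph_\xi-P'h_\xi|\le\varepsilon\rho/4+\varepsilon\rho/10$ for all $\xi\in\Xi$. Since $\log(f_{\tilde\mu}/f_\xi)=h_\xi-h_{\tilde\mu}$, the two values of $\Phi^\circ$ differ by at most $0.7\,\varepsilon\rho$. By (7), passing to $\Phi_m$ adds at most $0.3\,\varepsilon\rho$.

(d) For small $\rho$, (8) forces $\xi\ge e^{-r}R\lambda_j$. Hence $J(P,\nu,R\lambda_j)\le P\log(f_\nu/f_{R\lambda_j})+rPb$. Given $\lambda\in W_m$, take its index $j$ and apply (6) and (7). This gives $\Phi_m(P,\nu)\le P\log(f_\nu/f_\lambda)+5rPb$. ∎

### Proof of Lemma 4

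Truncation does not increase the cost. It changes $Ph$ by at most $2H\,P(|\omega|>k)\le4HA\rho/k$. Choose $k\ge16HA$.

The probability of taking a first sample does not depend on $\mu$, and is at most $2A\rho$. The laws of $k$ samples under $\mu$ and $\mu'$ are within $2k\bar b\eta$ in $L^1$. So changing $\mu$ to $\mu'$ changes the means of $h$ and $c$ by at most $4A\rho k\bar b\eta\max(H,k+g)$. A small $\eta$ gives the first claim.

Both $P$ and $P'$ are light. By (2) and Lemma 3(c), (a),
$$\Phi_m(P',\mu')\ge\Phi_m(P',\tilde\mu)\ge\Phi_m(P,\tilde\mu)-\varepsilon\rho\ge\Phi_m(P,\mu)-2\varepsilon\rho .$$
Applying this to nearly optimal rules gives (4). ∎

### Proof of Proposition 5

(a) Monotonicity is clear, and the lower bound follows from $J\le Pb\le\bar b\,Pc$.

For subadditivity, run a rule $\sigma_1$ and then a fresh rule $\sigma_2$ on the same arm. This produces $\omega=\omega^1\omega^2$, with $c(\omega)\le c(\omega^1)+c(\omega^2)$. Extend any coupling of $\vartheta$ and $\omega$ by drawing the split point independently of $\vartheta$ given $\omega$. Then
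$$E\log\frac{f_\mu(\omega)}{f_\mu(\omega^1)f_\mu(\omega^2)}=I(\omega^1;\omega^2),\qquad I(\vartheta;\omega)+I(\omega^1;\omega^2)\ge I(\vartheta;\omega^1)+I(\vartheta;\omega^2).$$
Since $f_\vartheta(\omega)=f_\vartheta(\omega^1)f_\vartheta(\omega^2)$, Lemma 1(a) shows that the evidence of the combined rule is at least the sum of the two evidences.

(b) Suppose $\lambda_n\in W_m$ converges to $\mu$. Couple $\vartheta_n\sim\lambda_n$ to the true parameter $\vartheta$ so that $d(\vartheta_n,\vartheta)\to0$ in probability, with $\vartheta_n$ independent of $\omega$ given $\vartheta$. Then $I(\vartheta_n;\omega)\le I(\vartheta;\omega)=E\log(f_\vartheta/f_\mu)$. Hence
$$J(P_\mu^\sigma,\mu,\lambda_n)\le E[b(\omega)\,d(\vartheta_n,\vartheta)]\to0,$$
and no rule is feasible.

Now suppose $d_W(\mu',W_m)\ge3\delta>0$ for all $\mu'$ near $\mu$. Choose $k$ with $\sup_\theta E_\theta\,d(\hat\theta_k,\theta)\le\delta$. For $\lambda\in W_m$, the laws of $\hat\theta_k$ under $\mu'$ and $\lambda$ are at least $\delta$ apart in $d_W$, hence in total variation. By Pinsker's inequality and Lemma 1(b), the rule that takes $k$ samples with probability $v$, and none otherwise, has evidence at least $2\delta^2v$. Its cost is $v(k+g)$. This proves the bound for $\rho\le2\delta^2$, and subadditivity extends it to all $\rho$.

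(c) Apply (4) to an answer $m$ that is optimal for $(\mu,\rho_n)$, and use the Lipschitz bound from (b). This gives $V(\mu_n,\rho_n)\le V(\mu,\rho_n)+(1+2C_0)\varepsilon\rho_n$ for large $n$. Here $\varepsilon$ is arbitrary. ∎

## Appendix C. The Converse

### Proof of Lemma 6

The set of vectors $((P_\nu^\sigma h)_{h\in\mathcal H},\,t)$ with $t\ge P_\nu^\sigma c$ is convex, because rules can be mixed. If the required rule does not exist, this set misses the $\ell_\infty$ ball of radius $\varepsilon\rho$ about $((\hat Ph)_h,\hat Pc)$. Separation gives coefficients $a=(a_h)$ and $\beta\ge0$, with $\|a\|_1+\beta=1$, such that $Y=\sum_ha_hh-\beta c$ satisfies
$$\hat PY\ge S(Y)+\varepsilon\rho,\qquad S(Y):=\sup_\sigma P_\nu^\sigma Y .$$

Fix in advance a finite set of pairs $(a',\beta')$, with $\|a'\|_1\le1$ and $0\le\beta'\le2$, such that every $(a,\beta)$ has one with
$$H\|a-a'\|_1\le\beta'-\beta\le\frac{\varepsilon}{4A}.$$
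Since $|h|\le Hc$, the corresponding function $Y'$ satisfies $Y-\varepsilon c/(2A)\le Y'\le Y$. When $\hat Pc\le A\rho$, it follows that
$$\sum_iY'(\omega_i)\ge KS(Y')+\varepsilon\ell/2.\tag{9}$$
It remains to bound the probability of (9) for one fixed $Y'$.

Let $G$ be the Snell envelope of $Y'$ for one arm. It is the increasing limit of $G_0=Y'$ and
$$G_{n+1}(\omega)=\max\Big\{Y'(\omega),\ \int G_n(\omega x)\,\frac{f_\nu(\omega x)}{f_\nu(\omega)}\,dx\Big\}.$$
We have $G(\emptyset)\le S(Y')$ and $Y'\le G\le Y'+2H$. In particular, one observation changes $G$ by at most $4H+2(1+g)$.

The parameters remain independent given the history of the policy. So the next observation from arm $i$ has density $f_\nu(\omega_ix)/f_\nu(\omega_i)$, whichever arm is chosen. Therefore $\sum_iG(\omega_i)$ is a supermartingale with bounded increments, started at $KG(\emptyset)$.

Event (9) requires this supermartingale to rise by $\varepsilon\ell/2$ within $A\ell$ steps. Azuma's inequality bounds the probability by $e^{-c_1\ell}$. A union bound over the finite set of pairs completes the proof. ∎

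### Proof of Lemma 7

(a) *First inequality.* Let $w$ be integrable and feasible for answer $m$. Choose a continuous $w'\ge0$ within $\varepsilon$ of $w$ in $L^1(\mu)$. Consider the rule that takes $\lceil\sqrt\rho\rceil$ samples, forms $\hat\theta$, and then takes $\lceil\rho w'(\hat\theta)\rceil$ more. Its cost is $\rho(\int w'd\mu+o(1))$.

Let $\vartheta$ be the true parameter. Chebyshev's inequality on a finite net, together with Assumption A, gives
$$E\sup_{\theta'}\Big|\log\frac{f_\vartheta(\omega)}{f_{\theta'}(\omega)}-\rho\,w'(\vartheta)D(\vartheta\|\theta')\Big|=o(\rho).$$
Restricting $f_\mu$ to the cell of an $r$-net that contains $\vartheta$ gives $E\log(f_\vartheta/f_\mu)\le2rEb+\log N(r)$. This is $o(\rho)$, since $r$ is arbitrary.

Now drop the mutual information in Lemma 1(a). The evidence against every $\lambda\in W_m$ is at least $\rho(1-\bar b\varepsilon-o(1))$, uniformly in $\lambda$. Let $\rho\to\infty$ and then $\varepsilon\to0$.

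*Second inequality.* Pass to a subsequence on which $T(\bar\theta)\to t<\infty$ and the minimising $m$ is fixed. Take nearly optimal weights $w_i$, and put $v_i=Kw_i$. The empirical laws of $(\theta_i,v_i)$ are tight. Let $(\vartheta,v)$ be a subsequential limit, so that $\vartheta\sim\mu$ and $Ev\le t$. We show that $w(\vartheta)=E[v\mid\vartheta]$ is feasible.

Given a coupling $(\vartheta,\vartheta')$ with $\mathrm{law}(\vartheta')\in W_m$, take $\vartheta'$ independent of $v$ given $\vartheta$. By splitting the cells of fine partitions in the appropriate proportions, choose $\theta_i'$ so that the empirical law of $(\theta_i,v_i,\theta_i')$ converges to the law of $(\vartheta,v,\vartheta')$.

Reset $\theta_i'=\theta_i$ whenever $v_i>v_0$, where $v_0$ is a large number that is not an atom of $v$. Since $W_m$ is open, the resulting histograms eventually lie in $W_m$. Feasibility of $(w_i)$ gives, in the limit,
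$$1\le E[v\mathbf 1\{v\le v_0\}D(\vartheta\|\vartheta')]\le E[w(\vartheta)D(\vartheta\|\vartheta')].$$

(b) We use the mixture argument of [5]. Fix $m$. By the minimax theorem, there is a finitely supported law on configurations with histograms in $W_m$ such that $E'D(\theta_i\|\theta_i')\le(1+\delta/4)/t$ for every $i$.

Let $G_n$ be the $E'$-average of the log likelihood ratio of $\bar\theta$ against $\bar\theta'$ after $n$ steps. Jensen's inequality and admissibility give $E[\mathbf 1\{\hat m=m\}e^{-G_\tau}\mid\bar\theta]\le\alpha$. Hence the event $\{\hat m=m,\ G_\tau\le(1-\delta/2)\ell\}$ has probability at most $e^{-\delta\ell/2}$.

Up to time $(1-\delta)t\ell$, the total drift of $G_n$ is at most $(1-3\delta/4)\ell$, and its increments have conditional variance at most $\bar b^2$. By Kolmogorov's inequality, $G_n$ exceeds $(1-\delta/2)\ell$ by that time with probability at most $16\bar b^2t/(\delta^2\ell)$. Sum over $m$. ∎

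### Proof of Proposition 8

Put $\rho=\ell/K$. By passing to subsequences, we may assume that $\rho\to\infty$ or that $\rho$ is bounded. In the first case, Lemma 7 gives both claims.

Suppose $\rho$ is bounded and $\mu$ is decidable. Choose $A\ge\sup\rho$ larger than $1$ plus the Lipschitz constant of $V(\mu,\cdot)$. Choose $\varepsilon\le1/20$ with $(4A+2)\varepsilon<\delta/(2\bar b)$. Let $\mathcal E$ be the event that $C\le(1-\delta)KV(\mu,\rho)$ and $\hat P$ is light.

For large $\ell$, the cost condition implies $\hat Pc\le A\rho$, so at most $A\ell$ samples are taken. By Chebyshev's inequality, the probability that the cost condition holds while $\hat P$ is not light tends to zero. It therefore suffices to show that $\mathbb P(\mathcal E)\to0$.

Write $\nu=\mu_{\bar\theta}$, and let $\mathbb Q$ be the law of the policy when the parameters are i.i.d. from $\nu$. Since $J(\hat P,\nu,\nu)\ge0$, Lemma 2 gives, on $\mathcal E$,
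$$\log\frac{d\mathbb P}{d\mathbb Q}\le6r\bar bA\ell+N(r)\log(3A\ell+3)\qquad\text{for every }r>0 .$$
Thus $\mathbb P(\mathcal E)\le e^{o(\ell)}\mathbb Q(\mathcal E)$. We show that $\mathbb Q(\mathcal E)$ is exponentially small in $\ell$.

For $\bar\theta'\in\mathcal A_{m,K}$, admissibility gives $E_{\mathbb Q}[\mathbf 1\{\hat m=m\}\Lambda_\nu(\bar\theta')]\le e^{-\ell}$. By the lower bound in Lemma 2,
$$\mathbb Q\big(\hat m=m,\ J(\hat P,\nu,\mu_{\bar\theta'})\le(1-\varepsilon)\rho\big)\le e^{-\varepsilon\ell}.$$
Exclude these boundedly many events and the exceptional event of Lemma 6. We claim that, far enough along the sequence, no outcome in $\mathcal E$ remains.

Consider a remaining outcome with $\hat m=m$. Lemma 3(b), (a) give $\Phi_m(\hat P,\tilde\nu)\ge(1-3\varepsilon)\rho$. Apply Lemma 6, and then use Lemma 4 to pass from $\nu$ to $\mu$. This produces $P'=P_\mu^{\sigma\wedge k}$ with
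$$P'c\le\hat Pc+2\varepsilon\rho,\qquad|P'h-\hat Ph|\le\rho\quad(h\in\mathcal H).$$
By (2) and Lemma 3(c), $\Phi_m(P',\mu)\ge(1-4\varepsilon)\rho$. Hence
$$V(\mu,(1-4\varepsilon)\rho)\le(1-\delta)V(\mu,\rho)+g/K+2\varepsilon\rho .$$
The Lipschitz bound and $V\ge\rho/\bar b$ now give $\delta/\bar b\le(4A+2)\varepsilon+g/\ell$. This is false for large $\ell$, which proves the claim.

If $\mu$ is not decidable, run the same argument with the threshold $A_0\ell$ and $A\ge A_0+1$. A remaining outcome would give $V(\mu,(1-4\varepsilon)\rho)<\infty$, contrary to Proposition 5(b). ∎

## Appendix D. Admissibility and Achievability

### Proof of Proposition 10

Condition on everything before the sweeps of an attempt, and suppose $\mu_{\bar\theta}\in W_m$. A sweep treats all arms alike, so the law of $\hat P$ is unchanged by relabelling $\bar\theta$. Change measure to parameters drawn i.i.d. from $\nu$. By Lemma 2,
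$$E\big[e^{K\Phi_m(\hat P,\nu)-\kappa_r}\mid\bar\theta\big]=E_\nu\big[\Lambda_\nu(\bar\theta)\,e^{K\Phi_m(\hat P,\nu)-\kappa_r}\big]\le1 .$$
Since $e^{[x]_+}\le1+e^x$, we get $E[e^Z\mid\bar\theta]\le1$.

The sweeps are conditionally independent. By Markov's inequality, attempt $t$ produces a wrong answer with probability at most $e^{-t(\ell+1)}\le\alpha e^{-t}$. Sum over $t$. ∎

### Proof of Proposition 11

Note that $K\rho\ge\min(K,\ell)/2$. Below, "large" means that $\min(K,\ell)$ exceeds a number depending only on $j$.

*A successful pilot.* Suppose $d_W(\hat\mu,\mu_{\bar\theta})\le\eta$. By (4), Step 2 selects a rule, and $P=P_{\hat\mu}^\sigma$ satisfies $Pc\le V(\mu_{\bar\theta},\rho)+2\varepsilon\rho\le A\rho$. By Lemma 4, $P'=P_{\mu_{\bar\theta}}^{\sigma\wedge k}$ satisfies
$$P'c\le V(\mu_{\bar\theta},\rho)+3\varepsilon\rho,\qquad|P'h-Ph|\le\rho/2,\qquad P'b\le2\bar bA\rho.\tag{10}$$

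In each sweep, $\hat P$ has mean $P'$. The arms are independent, and each is visited with probability at most $A\rho$ and sampled at most $k$ times. So $\hat Ph$ and $\hat Pb$ have variance $O_j(\rho/K)$.

Call a sweep *good* if $\hat P$ is light and $|\hat Ph-P'h|\le\rho/2$ for all $h\in\mathcal H$. By Chebyshev's inequality, a sweep is bad with probability $O_j(1/(K\rho))$. For a good sweep, Lemma 3(c), (a) give
$$\Phi_m(\hat P,\nu)\ge\Phi_m(P,\hat\mu)-2\varepsilon\rho\ge(1-4\varepsilon)\rho .$$
Moreover, $\kappa_r\le\varepsilon K\rho/2+O_j(\log(K\rho))$ for a good sweep. Thus, for large $\min(K,\ell)$, good sweeps have $Z\ge(1-6\varepsilon)K\rho$, and all sweeps have $Z\ge-\varepsilon K\rho$.

If at most a fraction $\varepsilon$ of the sweeps are bad, the scores sum to at least $(1-7\varepsilon)t\ell'\ge t(\ell+1)$. By Markov's inequality, the fraction of bad sweeps exceeds $\varepsilon$ with probability at most $p$, uniformly in $t$. Including the pilot, each attempt therefore fails with conditional probability at most $2p\le1/10$. In particular, the policy stops almost surely.

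*The cost.* Whatever the pilot returns, the sweeps of attempt $t$ have expected cost at most $tA(k+g)\ell'=t\varepsilon\ell'/p$. The expected total cost is at most the sum of four terms:

- By (10), the first attempt after a successful pilot costs at most $\ell'(V(\mu_{\bar\theta},\rho)/\rho+3\varepsilon)$.
- The first attempt after an unsuccessful pilot contributes at most $\varepsilon\ell'$.
- Later attempts contribute at most $\sum_{t\ge2}(2p)^{t-1}t\varepsilon\ell'/p\le6\varepsilon\ell'$.
- The pilots contribute at most $2k_0(k_0+g)\le\varepsilon\ell'$.

Adding these proves the proposition. ∎

## Appendix E. Proofs for Section VI

### Proof of Theorem 12

Let $t_*=\inf_\rho V(\mu,\rho)/\rho$. Lemma 7(a) gives $t_*\le T_\infty\le\liminf T(\bar\theta)$. These quantities do not involve $\alpha$, so we may take $\ell=K^2$. Theorem 9 then gives a policy of expected cost $(t_*+o(1))\ell$, and Lemma 7(b) forces $\limsup T(\bar\theta)\le t_*$. This proves (b) and the statements about $T_\infty$.

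Suppose $\inf_{\lambda\in W_m}D_\sigma(\mu\|\lambda)=D_0>0$. For $\rho\le D_0$, running $\sigma$ with probability $\rho/D_0$ is feasible in (3), by Lemma 1(b). Subadditivity then gives $V(\mu,\rho)\le\rho T_0$ for all $\rho$.

Conversely, for small $\rho$, Lemma 3(d) shows that a nearly optimal rule has $\inf_{\lambda\in W_m}D_\sigma(\mu\|\lambda)\ge(1-\varepsilon)\rho$. Hence $V(\mu,\rho)\ge(1-\varepsilon)\rho T_0$. This proves (a).

The "if" part of (c) follows from (a), (b) and Theorem 9. For the converse, let $\rho\le A$ with $A>T_0$. Let $P$ come from a nearly optimal rule, which visits an arm with probability $v$.

If $Hv\le\rho$, compare $P$ with the point mass on the empty transcript, whose evidence is zero. Lemma 3(a), (c) then give $\Phi_m(P,\mu)\le2\varepsilon\rho<\rho$, a contradiction. Hence $v>\rho/H$.

Part (a), applied with $g=0$, gives $P|\omega|\ge\rho T_\infty$. Therefore $V(\mu,\rho)\ge\rho(T_\infty+g/H)$ for all $\rho\le A$, which proves (c). ∎

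### Proof of Corollary 13

*Lower bound.* A reservoir policy can be run on $K$ arms by drawing an index uniformly, with replacement, whenever it requests a new arm. It then faces the reservoir $\mu_{\bar\theta}$. The resulting policy is admissible and costs no more.

Choose $K\ge\ell^2$ and $\bar\theta$ with $\ell^2d_W(\mu_{\bar\theta},\mu)\to0$. The laws of the first $O(\ell)$ steps under the two reservoirs then differ by $o(1)$ in total variation. Proposition 8 and Theorem 12(a) give the bound.

*Upper bound.* Run $\pi_j$ with $K=\lceil\ell^2\rceil$, using new arms in every pilot and sweep. Replace $K\Phi_m(\hat P,\nu)-\kappa_r$ by
$$\inf_{\lambda\in W_m}\sum_i\log\frac{f_\nu(\omega_i)}{f_\lambda(\omega_i)} .$$
The exponential of this statistic has mean at most one under every reservoir in $W_m$, so the proof of Proposition 10 applies.

Once $\rho\le\rho_0$, Lemma 3(d) shows that good sweeps still have $Z\ge(1-6\varepsilon)K\rho$. The proof of Proposition 11 therefore applies with $\mu$ in place of $\mu_{\bar\theta}$. Let $j\to\infty$ slowly and use Theorem 12(a). ∎

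### Proof of Proposition 14

Identify a law on $\{0,1\}$ with its mass at $1$. Only the answer "above" has a finite value, and its wrong set is $\{\lambda<1/2-\Delta\}$.

An alternative must move mass more than $\Delta$ from type 1 to type 0. So the constraint defining $T_\infty$ is $w(1)\Delta D\ge1$, which gives $T_\infty=1/(2\Delta D)$.

A rule that visits an arm with probability $v$ costs at least $(1+g)v$. By data processing, $D_\sigma(\mu\|\lambda)\le v\,\mathrm{KL}(\mu\|\lambda)$. Letting $\lambda\uparrow1/2-\Delta$ gives the bound on $T_0$.

*Lower bound on $V$.* For a feasible rule, let $x(\omega)$ be the posterior probability of type 1, and put $y=E[x(1-x)]$. If $y\ge2\Delta$, use the coupling
$$q(1|\omega)=x-\frac{2\Delta}{y}\,x(1-x),$$
whose marginal is $\lambda=1/2-2\Delta$. Lemma 1(a) and the bound of relative entropy by $\chi^2$ give
$$\rho\le E\,\mathrm{KL}(q\|x)-\mathrm{KL}(\lambda\|\mu)\le4\Delta^2/y .$$
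Since $\rho\le\Delta$, we have $y\le4\Delta^2/\rho$ whether or not $y\ge2\Delta$.

Guessing the likelier type therefore errs with probability at most $16\Delta^2/\rho$ under each type. Wald's bound [19] states that a test with both errors at most $\gamma<1/2$ needs at least $(1-2\gamma)\log((1-\gamma)/\gamma)/D$ samples on average. This gives the lower bound.

*Upper bound on $V$.* Stop when the counts of ones and zeros differ by the smallest threshold for which the error probability $\gamma$ is at most $\Delta^2/(4\rho)$. This rule costs $\log(\rho/\Delta^2)/D+O(1)$.

Take $\lambda=1/2-\Delta$, $z=2\rho/\Delta\le2$, and $\xi=1/(1+e^z)$. Data processing to the final guess gives
$$D_\sigma(\mu\|\xi)\ge\mathrm{KL}(\mu\|\xi)-\tfrac12\log\big(1+4\gamma(1-\gamma)\sinh^2(z/2)\big)\ge\mathrm{KL}(\mu\|\xi)-0.7\rho .$$
Also,
$$\mathrm{KL}(\mu\|\xi)-\mathrm{KL}(\lambda\|\xi)=\Delta z-\mathrm{KL}(\lambda\|\mu)\ge2\rho-4\Delta^2 .$$
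So the evidence against $\lambda$ is at least $\rho$ once $\rho\ge14\Delta^2$. The evidence is convex in $\lambda$ and vanishes at $\mu$, so the same holds for every smaller $\lambda$. ∎

## References

[1] G. R. Prabhu, S. Bhashyam, A. Gopalan and R. Sundaresan, "Sequential multi-hypothesis testing in multi-armed bandit problems: An approach for asymptotic optimality," arXiv:2007.12961, 2020.

[2] H. Chernoff, "Sequential design of experiments," *Ann. Math. Statist.*, 1959.

[3] A. E. Albert, "The sequential design of experiments for infinitely many states of nature," *Ann. Math. Statist.*, 1961.

[4] A. Garivier and E. Kaufmann, "Optimal best arm identification with fixed confidence," COLT, 2016.

[5] R. Degenne and W. M. Koolen, "Pure exploration with multiple correct answers," NeurIPS, 2019.

[6] R. Degenne and G. Serré, "The optimal rates of sequential testing and bandit identification," arXiv:2612.05673, 2026.

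[7] M. Simchowitz, K. Jamieson and B. Recht, "The simulator: Understanding adaptive sampling in the moderate-confidence regime," COLT, 2017.

[8] L. Chen, A. Gupta, J. Li, M. Qiao and R. Wang, "Nearly optimal sampling algorithms for combinatorial pure exploration," COLT, 2017.

[9] P. M. Aronow, N. Kallus and P. Lopatto, "A positive resolution of the gap-entropy conjecture," arXiv:2609.10529, 2026.

[10] J. C. H. Lee and P. Valiant, "Uncertainty about uncertainty: Optimal adaptive algorithms for estimating mixtures of unknown coins," SODA, 2021.

[11] Y. Wang, T. Baharav, Y. Han, J. Jiao and D. Tse, "Beyond the best: Estimating distribution functionals in infinite-armed bandits," NeurIPS, 2022.

[12] X.-Y. Gong and M. Sellke, "Asymptotically optimal pure exploration for infinite-armed bandits," NeurIPS, 2023.

[13] W.-N. Chen and I-H. Wang, "Anonymous heterogeneous distributed detection: Optimal decision rules, error exponents, and the price of anonymity," arXiv:1805.03554, 2018.

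[14] S. Marano and P. Willett, "Algorithms and fundamental limits for unlabeled detection using types," arXiv:1810.07563, 2018.

[15] I. Csiszár, "I-divergence geometry of probability distributions and minimization problems," *Ann. Probab.*, 1975.

[16] G. P. Egorychev, "The solution of van der Waerden's problem for permanents," *Adv. Math.*, 1981; D. I. Falikman, "Proof of the van der Waerden conjecture regarding the permanent of a doubly stochastic matrix," *Math. Notes*, 1981.

[17] N. Linial, A. Samorodnitsky and A. Wigderson, "A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents," *Combinatorica*, 2000.

[18] P. Whittle, "Restless bandits: Activity allocation in a changing world," *J. Appl. Probab.*, 1988.

[19] A. Wald, *Sequential Analysis*, Wiley, 1947.
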